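\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathfrak N}
\newcommand{\M}{\mathfrak M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\opL}{\mathscr L}
\newcommand{\B}{\mathscr B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
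\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Higher-order Gaussian bounds up to the characteristic set\\
for maximally subelliptic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Street proved higher-order Gaussian bounds for the heat kernels of maximally subelliptic
boundary value problems on compact sets which avoid the characteristic points. We remove this
restriction. All derivatives of the kernel satisfy Gaussian bounds uniformly up to the
characteristic set, with an explicit weight. For Dirichlet problems in step two we find the
optimal power in the weight. In particular, for Dirichlet problems of order $2\kappa$ on smooth
domains in the Heisenberg group $\mathbb H^m$, the bounds always hold with no weight for the
derivatives of order at most $l$ if and only if $l\le\kappa-m-1$.
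\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the heat kernel of a maximally subelliptic boundary value problem
near the characteristic points of the boundary. Street \cite{S} recently proved higher-order
Gaussian bounds for such kernels and all their derivatives. His bounds hold on compact sets which
avoid the characteristic points, and the constants depend on the compact set in an unspecified
way. We prove bounds on the whole manifold, and we show that a loss at the characteristic points
is in general unavoidable.

Our main technical result is Theorem \ref{thm:main}. It is local, and it contains the main theorem
of \cite{S} (Proposition \ref{prop:contains}). In this introduction we work on a compact manifold,
where the hypotheses are simpler and stronger conclusions are available.

Let $\M$ be a smooth manifold without boundary, of dimension $n\ge2$, with a smooth positive
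density $\Vol$ and smooth real vector fields $W_1,\dots,W_q$ satisfying H\"ormander's condition.
Write $\rho$ for their Carnot--Carath\'eodory distance on $\M$, $B(\xi,\delta)$ for its balls, and
$V(\xi,\delta)=\Vol(B(\xi,\delta))$. For a list $\alpha$ of length $|\alpha|$, put
$W^\alpha=W_{\alpha_1}\cdots W_{\alpha_{|\alpha|}}$. For an integer $j$, $W^jf$ is the tuple
$(W^\alpha f)_{|\alpha|=j}$. We write $\|\cdot\|$ for the $L^2$ norm and
$\|f\|_{H^\kappa_W}=\sum_{j\le\kappa}\|W^jf\|$. Inner products are linear in the second variable.

Let $\N=\{\varphi\ge0\}\subset\M$ be compact, where $\varphi$ is smooth and $d\varphi\neq0$ on
$\{\varphi=0\}$. Set
\begin{equation}\label{eq:r}
 r:=\big(\varphi+|W\varphi|^2\big)^{1/2},\qquad \Sigma:=\{\xi\in\N: r(\xi)=0\}.
\end{equation}
Thus $\Sigma$ is the characteristic set: the set of boundary points at which every $W_j$ is
tangent to $\partial\N$.

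Fix integers $\kappa,M\ge1$, smooth $M\times M$ matrices $a_{\alpha,\beta}$, and
$J\subseteq\{0,\dots,\kappa-1\}$. With the horizontal normal $X=\sum_j(W_j\varphi)W_j$, define
\begin{equation}\label{eq:QF}
 \Q_F(f,g):=\sum_{|\alpha|,|\beta|\le\kappa}\ip{W^\alpha f}{a_{\alpha,\beta}W^\beta g},\qquad
 \B:=\{f\in C^\infty(\N;\C^M): X^jf|_{\partial\N}=0\text{ for }j\in J\}.
\end{equation}
The choice $J=\{0,\dots,\kappa-1\}$ is the Dirichlet problem, and $J=\varnothing$ is the free
problem.

\begin{assumption}[Maximal subellipticity]\label{ass:intro}
There are $C_1,C_2\ge 0$ with $\|f\|_{H^\kappa_W}^2\le C_1\Real\Q_F(f,f)+C_2\|f\|^2$ for all
$f\in\B$.
\end{assumption}

Then $\Q_F$ extends to a closed sectorial form $\Q$ on the closure of $\B$ in $H^\kappa_W(\N)$.
Let $\gamma$ be a vertex of $\Q$, let $\opL$ be the m-sectorial operator with
$\ip f{\opL g}=\Q(f,g)$, and let $T(t)=e^{-t\opL}$; see \cite[Chapters VI and IX]{Kato}. The kernel
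$K_t(\xi,\eta)$ of $T(t)$ is smooth for $t>0$ and $\xi,\eta\notin\Sigma$. All our estimates have
the following shape.

\begin{definition}\label{def:G}
Given functions $\omega(\xi,s)>0$ and $d(\xi,\eta)\ge0$, we say that $G(\omega,d)$ \emph{holds on}
$\K$ if there are $c>0$ and $\delta_0\in(0,1]$ with the following property. For all
$j,\alpha,\beta$ there is $C$ such that, for all $\xi,\eta\in\K\setminus\Sigma$ and $t>0$, and with
$s=t^{1/2\kappa}\wedge\delta_0$,
\[
 |\partial_t^jW_\xi^\alpha W_\eta^\beta K_t(\xi,\eta)|
 \le Ce^{-\gamma t}s^{-2\kappa j}\,
 \frac{\omega(\xi,s)}{(s\wedge r(\xi))^{|\alpha|}}\,
 \frac{\omega(\eta,s)}{(s\wedge r(\eta))^{|\beta|}}\,
 \exp\bigg(-c\Big(\frac{d(\xi,\eta)^{2\kappa}}t\Big)^{\frac1{2\kappa-1}}\bigg).
\]
\end{definition}

We use $d_0(\xi,\eta):=\rho(\xi,\eta)\wedge\max\{r(\xi),r(\eta)\}$ and the weights
\[
 \omega_\sigma(\xi,s):=\Big(\frac{s\wedge r(\xi)}s\Big)^{\sigma}V(\xi,s\wedge r(\xi))^{-1/2},\qquad
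 \omega_*(\xi,s):=\int_{(s\wedge r(\xi))/2}^{s}\Big(\frac\tau s\Big)^\kappa
 V(\xi,\tau)^{-1/2}\,\frac{d\tau}\tau .
\]
Where $r(\xi)\ge s$, each weight is comparable to the usual factor $V(\xi,s)^{-1/2}$. One always
has $\omega_*\lesssim\omega_0$, and $\omega_*\approx\omega_\kappa$ if $n>2\kappa$, by Theorem
\ref{thm:known}(a).

We say that $\partial\N$ has \emph{type at most two} if at each of its points some $W_j$ or some
$[W_i,W_j]$ is transverse to it. For vector fields of step two, such as those of a contact
manifold, every smooth boundary has this property.

\begin{theorem}\label{thm:global}
Under Assumption \ref{ass:intro}, the following hold on all of $\N$.
\begin{enumerate}[(a)]
\item $G(\omega_0,d_0)$ holds.
\item Let $J=\{0,\dots,k-1\}$ with $0\le k\le\kappa$. If $k=\kappa$, or if $\partial\N$ has type at
most two, then $G(\omega_*,\rho\wedge1)$ holds.
\item For the Dirichlet problem with a boundary of type at most two,
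$G(\omega_{\kappa+\epsilon},\rho\wedge1)$ holds for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

Let $\nu$ be such that $V(\xi,\delta)\lesssim(\delta/\tau)^\nu V(\xi,\tau)$ for $\xi\in\N$ and small
$\tau\le\delta$. Inserting this into the weights gives a range in which nothing is lost.

\begin{corollary}\label{cor:noloss}
In case (c), if $|\alpha|,|\beta|\le\kappa-\nu/2$, then for all $j$, all $t>0$ and all
$\xi,\eta\in\N\setminus\Sigma$,
\begin{equation}\label{eq:noloss}
 |\partial_t^jW_\xi^\alpha W_\eta^\beta K_t(\xi,\eta)|
 \le \frac{C_je^{-\gamma t}s^{-2\kappa j-|\alpha|-|\beta|}}{V(\xi,s)^{1/2}V(\eta,s)^{1/2}}
 \exp\bigg(-c\Big(\frac{(\rho(\xi,\eta)\wedge1)^{2\kappa}}t\Big)^{\frac1{2\kappa-1}}\bigg).
\end{equation}
In case (b) the same is true if $|\alpha|=|\beta|=0$ and $\nu<2\kappa$.
\end{corollary}

One would like \eqref{eq:noloss} to hold in general, at least for the kernel itself. This is
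false, and the next theorem shows in what sense the above results are optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $m,\kappa\ge1$, $0<\epsilon\le1$, and $\nu=2m+2$. There are a smooth compact domain in the
Heisenberg group $\mathbb H^m$ with $0\in\Sigma$, and a scalar Dirichlet problem on it with constant
$a_{\alpha,\beta}$ satisfying Assumption \ref{ass:intro}, with the following property. For every
$t>0$ there is an interior point $\eta$ such that
\[
 \limsup_{\xi\to0}\ r(\xi)^{l+\nu/2-\kappa-\epsilon}\,|W^l_\xi K_t(\xi,\eta)|=\infty
 \qquad(0\le l\le\kappa),
\]
and $W^l_\xi K_t(\cdot,\eta)$ is unbounded for every integer $l\ge0$ with $l>\kappa-\nu/2$.
\item On some smooth compact domain in $\mathbb H^4$, \eqref{eq:noloss} fails with
$j=|\alpha|=|\beta|=0$ for the self-adjoint Dirichlet problem of the Kohn Laplacian on
$(0,1)$-forms.
\item For each $p<1/2$ there is a free problem for which $G(V(\xi,s\wedge r(\xi))^{-p},0)$ fails.
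For vector fields of step three, there is a free problem for which $G(\omega_*,0)$ fails, and one
for which $G((s\wedge r(\xi))^{-N},\rho\wedge1)$ fails for every $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part (a), no single $\epsilon>0$ works for all forms in Theorem \ref{thm:global}(c). Also, the
range $|\alpha|,|\beta|\le\kappa-\nu/2$ in Corollary \ref{cor:noloss} is exact on every Heisenberg
group and in every order. By part (c), neither the power of the volume in Theorem
\ref{thm:global}(a) nor the truncation of the distance can be dispensed with, and ``two'' cannot be
replaced by ``three'' in Theorem \ref{thm:global}(b). We do not determine the best constant $c$ or
the best weight for symmetric forms, and we do not decide whether $\omega_0$ in Theorem
\ref{thm:global}(a) can be replaced by $\omega_\sigma$ for a small $\sigma>0$.
\end{remark}

The closest earlier work is \cite{S}. It combines the geometry of \cite{S1} and the a priori
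estimates of \cite{S2}, both of which concern non-characteristic points, with the criterion of
\cite{S3}. We refer to \cite{S,S3} for the history of the interior theory. For real scalar operators
of second order, the Dirichlet heat kernel is dominated by that of the ambient space, and barriers
give finer information at characteristic points; see, for example, \cite{GM,AT}. These arguments
depend on the maximum principle, which is not available here.

\subsection{Characteristic points}

Jerison \cite{J1} discovered that regularity for the Dirichlet problem can fail at a characteristic
point. He studied the Kohn Laplacian on paraboloids in $\mathbb H^m$, which are smooth but are cones
for the Heisenberg dilations. Our examples for Theorem \ref{thm:sharp}(a),(b) use his domains and the
classical hypergeometric solutions on $\mathbb H^m$ (see \cite{J1,GK}). Part (b) is modeled on the
unbounded solutions outside a thin Euclidean cone found by Maz'ya, Nazarov, and Plamenevskii
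\cite{MNP}. In higher step a smooth domain can behave like a cusp. This too goes back to Jerison
\cite{J2}, and it lies behind part (c).

\subsection{Outline of the proof}

\begin{enumerate}[(I)]
\item At scales below $r(\xi)$, the boundary is uniformly non-characteristic in the coordinates of
Nagel, Stein, and Wainger (Section \ref{sec:scaling}).
\item At these scales, $u$ is controlled pointwise by the functions $\opL^ku$ (Section
\ref{sec:unit}). We use the tangential smoothing of Kohn and Nirenberg \cite{KN}, as Street does in
\cite{S2}. Since $T(t)$ is holomorphic, we need no parabolic estimate.
\item Davies's exponential weights \cite{D} give the Gaussian factor (Section \ref{sec:davies}).
\item Poincar\'e and Hardy inequalities link the scales $r(\xi)$ and $t^{1/2\kappa}$, and give the
better weights (Section \ref{sec:global}).
\item For sharpness, we perturb a symmetric operator which has an explicit solution of critical
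homogeneity, and then argue by duality (Section \ref{sec:sharp}).
\end{enumerate}

\section{Scaling}\label{sec:scaling}

\subsection{The unit scale}

\begin{definition}
Consider a family of diffeomorphisms $\Psi$ from $(-1,1)^n$ onto open subsets of $\M$, each attached
to a pair $(\xi,\delta)$. Put $Z_j=\Psi^*(\delta W_j)$ and $\Psi^*\Vol=V(\xi,\delta)h\,dx$. The family
is \emph{uniform} if $Z_j$, $h$, and $1/h$ are bounded in $C^\infty$, and each $\partial_{x_i}$ is a
combination, with coefficients bounded in $C^\infty$, of the commutators of the $Z_j$ of length at
most a fixed $m_0$.
\end{definition}

Here ``bounded in $C^\infty$'' means that each derivative is bounded uniformly over the cube and the
family. In a uniform family, functions $f$ are bounded in $C^\infty$ as soon as every $Z^\alpha f$ is
uniformly bounded. We use the following known facts.

\begin{theorem}\label{thm:known}
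For $\xi$ in a compact subset of $\M$ and sufficiently small $0<\tau\le\delta$:
\begin{enumerate}[(a)]
\item $(\delta/\tau)^n\lesssim V(\xi,\delta)/V(\xi,\tau)\lesssim(\delta/\tau)^{nm_0}$.
\item There is a uniform family $\Phi_{\xi,\delta}:(-1,1)^n\to B(\xi,\delta)$ with
$\Phi_{\xi,\delta}(0)=\xi$.
\item $\inf_{\lambda\in\C}\|g-\lambda\|_{L^2(B(\xi,\delta))}\lesssim\delta\|Wg\|_{L^2(B(\xi,\delta))}$.
\end{enumerate}
Moreover, for each uniform family $\Psi:(-1,1)^n\to B(\xi,\delta)$ there are $c,\epsilon_0\in(0,1)$
such that:
\begin{enumerate}[(a),start=4]
\item For $x,y\in[-\frac34,\frac34]^n$ and $\theta\le\frac14$, we have
$B(\Psi(x),c\theta\delta)\subseteq\Psi(x+(-\theta,\theta)^n)$ and
$\rho(\Psi(x),\Psi(y))\lesssim\delta|x-y|^{1/m_0}$.
\item $\|f\|_{H^{\epsilon_0}(\R^n)}\lesssim\|Zf\|+\|f\|$ for $f\in C_c^\infty((-\frac78,\frac78)^n)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are due to Nagel, Stein, and Wainger \cite{NSW}; see \cite{SS} for (b) in this
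form. Part (c) is from \cite{J2}. The first half of (d) holds because the $Z_j$ are bounded, and the
second is the equivalence of metrics in \cite{NSW}, applied to the segment from $x$ to $y$. Part (e)
is Kohn's estimate \cite{K}, whose constant depends only on finitely many of the bounds in the
definition of a uniform family.

\subsection{The scaling result}

Let $\Omega=\{\varphi\ge0\}\subseteq\M$, not necessarily compact, with $d\varphi\ne0$ on
$\partial\Omega=\{\varphi=0\}$. Define $r$ and $\Sigma$ on $\Omega$ by \eqref{eq:r}. Let
$X=\sum_je_jW_j$, with smooth real $e=(e_j)$, satisfy
\begin{equation}\label{eq:X}
 |X\varphi|\gtrsim|W\varphi|\,(|e|+|W\varphi|)\quad\text{on each compact subset of }\partial\Omega.
\end{equation}
This holds for the horizontal normal. It also holds for every $X$ which is transverse to all of
$\partial\Omega$.

\begin{theorem}\label{thm:scaling}
Let $\K\subseteq\Omega$ be compact. For every sufficiently small $a>0$ there is a uniform family
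$\Psi=\Psi_{\xi,\delta}$, indexed by $\xi\in\K\setminus\Sigma$ and $0<\delta\le ar(\xi)$, such that:
\begin{enumerate}[(a)]
\item $B(\xi,a\delta)\subseteq\Psi((-\frac14,\frac14)^n)$ and $\Psi((-1,1)^n)\subseteq B(\xi,\delta)$.
Also $r\approx r(\xi)$ on $B(\xi,\delta)\cap\Omega$.
\item Either the image of $\Psi$ lies in $\{\varphi>0\}$ (an \emph{interior chart}), or the following
hold (a \emph{boundary chart}): $\Psi^{-1}(\Omega)=\{x_n\ge0\}$, $\Psi^*X$ is a nonzero constant
multiple of $\partial_{x_n}$, and $\partial_{x_n}=\sum b_jZ_j$ with $b_j$ bounded in $C^\infty$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:scaling}}

Integration along horizontal paths gives, for $\eta\in B(\xi,\delta)$,
\begin{equation}\label{eq:lip}
 |W\varphi(\eta)-W\varphi(\xi)|\lesssim\delta,\qquad
 |\varphi(\eta)-\varphi(\xi)|\lesssim\delta(|W\varphi(\xi)|+\delta).
\end{equation}
Hence $|r(\eta)^2-r(\xi)^2|\le r(\xi)^2/2$ if $\eta\in\Omega$, $\delta\le ar(\xi)$, and $a$ is small.

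First let $\zeta\in\partial\Omega$ lie in a fixed compact neighborhood of $\K$, and let
$\delta\le r(\zeta)=|W\varphi(\zeta)|$ be small. In the chart $\Phi=\Phi_{\zeta,\delta}$ set
\[
 \tilde\varphi=\frac{\varphi\circ\Phi}{\delta r(\zeta)},\qquad
 \tilde e_j=\frac{e_j\circ\Phi}{|e(\zeta)|},\qquad \tilde X=\pm\sum_j\tilde e_jZ_j .
\]
By \eqref{eq:lip}, $\tilde\varphi$ and $Z\tilde\varphi$ are bounded. For $|\alpha|\ge2$ we have
$|Z^\alpha\tilde\varphi|\lesssim\delta/r(\zeta)\le1$. By \eqref{eq:X} and the Cauchy--Schwarz
inequality, $|e(\zeta)|\gtrsim r(\zeta)\ge\delta$, so every $Z^\alpha\tilde e_j$ is bounded as well.
Thus $\tilde\varphi$, $\tilde e_j$, and $\tilde X$ are bounded in $C^\infty$. With the right sign,
\eqref{eq:X} gives
\[
 \tilde X\tilde\varphi(0)=\frac{|X\varphi(\zeta)|}{|e(\zeta)||W\varphi(\zeta)|}\gtrsim1 .
\]
Near $0$, parametrize $\{\tilde\varphi=0\}$ as a graph $x'\mapsto g(x')$ over its tangent plane, and
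put $F(x',x_n)=e^{x_n\tilde X}g(x')$. The matrix $dF(0)^{-1}$ is bounded. By the implicit and inverse
function theorems there is a fixed $b>0$ such that $F$ is a diffeomorphism on $(-b,b)^n$, both $F$
and $F^{-1}$ are bounded in $C^\infty$, and $\tilde X\tilde\varphi>0$ on the image. Therefore the maps
$x\mapsto\Phi(F(bx))$ form a uniform family of boundary charts. By Theorem \ref{thm:known}(d), the
image of $(-\frac14,\frac14)^n$ contains $B(\zeta,a_1\delta)$ for a fixed $a_1\in(0,1)$.

Now let $\xi\in\K\setminus\Sigma$ and $\delta\le ar(\xi)$. If $B(\xi,a_1\delta/4)$ contains a point
$\zeta\in\partial\Omega$, then $\delta/2\le r(\zeta)$, and we use the chart just constructed for
$(\zeta,\delta/2)$. Otherwise this ball lies in $\{\varphi>0\}$, and we use $\Phi_{\xi,a_1\delta/4}$.
The conclusions follow from Theorem \ref{thm:known}(a),(d). \qed

\section{The main technical theorem}\label{sec:main}

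Let $\N$ now be any smooth manifold with boundary of dimension $n\ge2$, with a smooth positive
density. Let $\Q$ be a closed, densely defined, sectorial form on $L^2(\N;\C^M)$ with vertex
$\gamma$, and define $\opL$ and $T(t)$ as before. Let $\Omega\subseteq\N$ be open and carry
H\"ormander vector fields $W_j$. By attaching a collar, we realize $\Omega$ as $\{\varphi\ge0\}$ in a
manifold $\M$ to which the density and the H\"ormander vector fields extend. The set
$\partial\Omega=\Omega\cap\partial\N$ may contain characteristic points. Let $X$ satisfy
\eqref{eq:X}, and let $\Q_F$ be given by \eqref{eq:QF} on $\Omega$.

\begin{assumption}\label{A1}
Elements of $\Dom(\Q)$ restrict to elements of $H^\kappa_{W,\mathrm{loc}}(\Omega)$.
\end{assumption}

\begin{assumption}\label{A2}
$\Q(f,g)=\Q_F(f,g)$ if $f,g\in\Dom(\Q)$ and one of them has compact support in $\Omega$.
\end{assumption}

The restriction map in Assumption \ref{A1} is continuous, by the closed graph theorem. Since $X$ is
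transverse to $\partial\Omega\setminus\Sigma$, the trace $\Tr f=(f,Xf,\dots,X^{\kappa-1}f)$ is a
continuous map from $H^\kappa_{W,\mathrm{loc}}(\Omega)$ to
$L^2_{\mathrm{loc}}(\partial\Omega\setminus\Sigma)$.

\begin{assumption}\label{A3}
There is a locally constant family of subspaces $E\subseteq(\C^M)^\kappa$ on
$\partial\Omega\setminus\Sigma$ such that $\Tr f\in E$ almost everywhere for all $f\in\Dom(\Q)$, and
every $f\in C_c^\infty(\Omega\setminus\Sigma;\C^M)$ with $\Tr f\in E$ lies in $\Dom(\Q)$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{A1}--\ref{A3}, there is a unique smooth matrix-valued function $K_t(\xi,\eta)$
on $(0,\infty)\times(\Omega\setminus\Sigma)^2$ such that
$T(t)g(\xi)=\int K_t(\xi,\eta)g(\eta)\,d\Vol(\eta)$ for all $g\in L^2(\Omega;\C^M)$. The estimate
$G(\omega_0,d_0)$ holds on every compact $\K\subseteq\Omega$, whether or not $\K$ meets $\Sigma$.
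\end{theorem}

\begin{remark}\label{rmk:closed}
Suppose that $f_i\in\Dom(\Q)$ are supported in one compact subset of $\Omega$ and converge in
$H^\kappa_W$. By Assumption \ref{A2} they are Cauchy in the form norm, so the limit lies in
$\Dom(\Q)$. In particular, if $\Dom(\Q)$ contains $C_c^\infty(\Int\Omega)$, then it contains every
function of classical Sobolev class $H^\kappa$ with compact support in $\Omega\setminus\Sigma$ and
zero trace.
\end{remark}

\begin{proposition}\label{prop:contains}
Theorem \ref{thm:main} implies the main theorem of \cite[Section 3]{S}.
\end{proposition}

\begin{proof}
Take for $\Omega$ the set called $U$ there. The field $X$ is transverse to $\partial\Omega$, so
$\Sigma=\varnothing$ and \eqref{eq:X} holds. Assumptions \ref{A1} and \ref{A2} and the inclusion
$C_c^\infty(\Int\Omega)\subseteq\Dom(\Q)$ are among the hypotheses of \cite{S}. The smoothing
hypothesis of \cite{S}, applied to product kernels, gives the following. Each boundary point is the
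center of a chart, in which $X$ is a constant multiple of $\partial_{x_n}$, such that
\[
 Sf(x):=\chi(x_n)\phi_1(x')\int\phi_2(y')f(y',x_n)\,dy'\in\Dom(\Q)\qquad(f\in\Dom(\opL)).
\]
Here $\phi_1,\phi_2\in C_c^\infty(I)$ are arbitrary, $I=(-\frac12,\frac12)^{n-1}$, and
$\chi\in C_c^\infty([0,\frac12))$ equals $1$ near $0$.

Let $E$ be the span of all the vectors $\int\phi_2\Tr f$. Then $\Tr f\in E$ almost everywhere on $I$
for $f\in\Dom(\opL)$, and by density for $f\in\Dom(\Q)$. The function $Sf$ is of class $H^\kappa$,
with trace $\phi_1\int\phi_2\Tr f$. So a smooth function supported in $I\times[0,\frac12)$ with trace
in $E$ has the same trace as a finite sum of functions $Sf$, and lies in $\Dom(\Q)$ by Remark
\ref{rmk:closed}. It follows that the spaces $E$ agree on overlapping charts. A partition of unity
annihilated by $X$ near the boundary now gives Assumption \ref{A3}.

On a compact $\K\subseteq\Omega$ we have $r\approx1$. Also $\rho\wedge1\approx\rho_W\wedge1$ on $\K$,
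where $\rho_W$ is the distance used in \cite{S}, defined by paths inside $\N$ (see \cite{S1} and
\cite[Section 2.3]{S}). Small $\rho_W$-balls lie in the corresponding $\rho$-balls. Finally, by
Theorem \ref{thm:known}(a), replacing $s$ by $(\rho_W+t^{1/2\kappa})\wedge\delta_0$ and centering both
balls at $\xi$ costs only a power of $1+(\rho\wedge1)/s$. Half of the exponential absorbs this. The
result is the estimate of \cite{S}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Replacing $\opL$ by $\opL-\gamma$, we assume $\gamma=0$. This is harmless, by the Leibniz rule in $t$
and because $s\le1$. Put $\|f\|_\Q^2=\Real\Q(f,f)+\|f\|^2$. Fix $\K$ and a compact neighborhood $\K'$
of it in $\M$, and take $a$ and $\delta_0$ so small that all balls below lie in $\K'$. We have
\begin{equation}\label{eq:maxsub}
 \|f\|_{H^\kappa_W(\K'\cap\Omega)}\lesssim\|f\|_\Q .
\end{equation}
The adjoint form satisfies the same assumptions, so everything proved for $\opL$ holds for $\opL^*$.

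\subsection{Subellipticity at the unit scale}\label{sec:unit}

We work in a chart $\Psi=\Psi_{\xi,\delta}$ from Theorem \ref{thm:scaling}, with Lebesgue measure, and
identify functions with their pullbacks. No constant depends on $(\xi,\delta)$. Set
\[
 Q(\theta)=(-\theta,\theta)^n\cap\Psi^{-1}(\Omega),\qquad
 \|f\|_{H^j(\theta)}=\sum_{i\le j}\|Z^if\|_{L^2(Q(\theta))},\qquad
 [f]_{\xi,\delta}=\|f\|_{H^\kappa(3/4)}.
\]
In a boundary chart let $Y_0=\partial_{x_n}$ and $Y_j=Z_j-(Z_jx_n)\partial_{x_n}$, so that
$Y_1,\dots,Y_q$ differentiate only in $x'$. By Theorem \ref{thm:scaling}(b), replacing $Z$ by $Y$ gives
equivalent norms. The space $E$ is constant in the chart. A \emph{cutoff} is a real smooth function
with compact support in the cube which is independent of $x_n$ near $x_n=0$. We write
$\chi\prec\chi_1$ if $\chi_1=1$ near $\supp\chi$. Let $\mathcal V$ be the space of $f\in H^\kappa(1)$
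with compact support in $Q(\frac34)$ and $\Tr f\in E$.

We give the proofs for boundary charts. For interior charts, take $x'=x$ and $Y=Z$, and omit
everything involving traces and normal derivatives.

Let $\mathsf S^\sigma$ denote the pseudodifferential operators in $x'$ of order $\sigma$ and type
$(1,0)$ which depend smoothly on $x_n$. Let $\Lambda=(1-\Delta_{x'})^{1/2}$ and
$\|f\|_{j,\sigma}=\sum_{|\alpha|\le j}\|\Lambda^\sigma Y^\alpha f\|$, the norm being over the
half-space. Coefficients are cut off away from the supports of the functions considered. If
$P\in\mathsf S^\sigma$ is scalar, then $[Y_j,P]\in\mathsf S^\sigma$ for $0\le j\le q$. Therefore
\begin{equation}\label{eq:comm}
 Y^\alpha P=PY^\alpha+\sum_{|\beta|<|\alpha|}P_\beta Y^\beta\quad\text{with }P_\beta\in\mathsf S^\sigma,
 \qquad\|Pf\|_{j,\sigma'}\lesssim\|f\|_{j,\sigma+\sigma'}.
\end{equation}
Let $J_\tau$ be a standard compactly supported mollifier in $x'$. It is bounded in $\mathsf S^0$ as
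$\tau\to0$.

\begin{lemma}\label{lem:V}
Compactly supported elements of $H^j(1)$ are limits in $H^j(1)$ of smooth functions with nearly the
same support. Moreover, $\mathcal V\subseteq\Dom(\Q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $J_\tau f\to f$ weakly in $H^j(1)$, so convex combinations converge in norm. Each
$J_\tau f$ is of classical class $H^j$, which proves the first claim. If $f\in\mathcal V$, the trace of
$J_\tau f$ is smooth and lies in $E$. So $J_\tau f$ is a smooth function with trace in $E$ plus an
$H^\kappa$ function with zero trace. Now apply Assumption \ref{A3} and Remark \ref{rmk:closed}.
\end{proof}

\begin{lemma}\label{lem:interp}
For $f\in H^\kappa(1)$, $j\le\kappa$, and $0<\tau\lesssim1$,
\[
 \tau^j\|f\|_{H^j(3/4)}\lesssim\|f\|_{L^2(Q(1))}+\tau^\kappa\|Z^\kappa f\|_{L^2(Q(1))}.
\]
\end{lemma}

\begin{proof}
For compactly supported $g\in H^2(1)$ and $\tau\le1$ we have
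$\|Y_ig\|\lesssim\tau\|Y_i^2g\|+\tau^{-1}\|g\|$. For $i\ge1$ this is an integration by parts in $x'$,
and for $i=0$ it is the usual inequality on a half-line. Apply it with $\tau(1-\theta)$ in place of
$\tau$ to $g=\chi Y^\beta f$, where $|\beta|<j$, $\chi=1$ on $Q(\theta)$, and $\chi$ is supported in
$Q(\frac{1+\theta}2)$. For $A_j=\sup_{\frac12\le\theta<1}(1-\theta)^j\|f\|_{H^j(\theta)}$ this gives
\[
 A_j\lesssim\tau A_{j+1}+\tau A_j+\tau^{-1}A_{j-1}\qquad(0<j<\kappa).
\]
For small $\tau$ the middle term is absorbed, and induction gives
$\tau^jA_j\lesssim A_0+\tau^\kappa A_\kappa$. Since $A_\kappa\le\|Z^\kappa f\|+A_{\kappa-1}$, another
absorption gives $A_\kappa\lesssim\|Z^\kappa f\|+A_0$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\epsilon_1=\epsilon_0/3$. For $f$ supported in $Q(\frac34)$, $j\ge1$, and $\sigma\in\R$, we have
$\|f\|_{j-1,\sigma+\epsilon_1}\lesssim\|f\|_{j,\sigma}$.
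\end{lemma}

\begin{proof}
Let $g$ have compact support in $Q(\frac78)$, with $\|g\|_{1,0}=1$. Then
$\sup_{x_n}\|g(\cdot,x_n)\|\lesssim1$. Let $g_\tau=\vartheta(x_n/\tau)g$, where $\vartheta$ is smooth,
vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Then $\|g-g_\tau\|\lesssim\tau^{1/2}$, and
$\|g_\tau\|_{H^{\epsilon_0}(\R^n)}\lesssim\tau^{-1/2}$ by Theorem \ref{thm:known}(e). Taking
$\tau=2^{-i\epsilon_0}$ shows that the part of $g$ at tangential frequency $\approx2^i$ has norm
$\lesssim2^{-i\epsilon_0/2}$. Hence $\|g\|_{0,\epsilon_1}\lesssim\|g\|_{1,0}$.

Apply this to $g=\chi_1\Lambda^\sigma Y^\beta f$, where $|\beta|<j$, $\chi\prec\chi_1$, and $\chi=1$ on
$Q(\frac34)$. The lemma follows from \eqref{eq:comm} and
$(1-\chi_1)\Lambda^\sigma\chi\in\mathsf S^{-\infty}$.
\end{proof}

\begin{proposition}\label{prop:reg}
For each $l$ there is $N$ such that every $u\in\bigcap_k\Dom(\opL^k)$ satisfies
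\begin{equation}\label{eq:reg}
 \|u\|_{C^l(Q(1/4))}\lesssim\sum_{k\le N}\delta^{2\kappa k}[\opL^ku]_{\xi,\delta}.
\end{equation}
\end{proposition}

\begin{proof}
In the chart, $\delta^{2\kappa}V(\xi,\delta)^{-1}\Q_F$ becomes
$\mathfrak q(v,f)=\sum_{|\alpha|,|\beta|\le\kappa}\ip{Y^\alpha v}{b_{\alpha,\beta}Y^\beta f}$, with
$b_{\alpha,\beta}$ bounded in $C^\infty$. Put $u_k=(\delta^{2\kappa}\opL)^ku$. By \eqref{eq:maxsub},
Assumption \ref{A2}, and Lemmas \ref{lem:V} and \ref{lem:interp},
\begin{equation}\label{eq:coercive}
 \|v\|_{\kappa,0}^2\lesssim\Real\mathfrak q(v,v)+\|v\|^2,\qquad
 \mathfrak q(v,u_k)=\ip v{hu_{k+1}}\qquad(v\in\mathcal V).
\end{equation}

\emph{Tangential derivatives.} Take cutoffs $\chi\prec\chi_1\prec\chi_2$ supported in
$(-\frac34,\frac34)^n$. Set
\[
 P=\chi_1\Lambda^\sigma J_\tau\chi,\qquad f=\chi_2u_k,\qquad g=Pf.
\]
The operator $P$ is scalar, is smoothing in $x'$, and commutes with $\partial_{x_n}$ near $x_n=0$.
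Hence $g,P^*g\in\mathcal V$. Also $P$ and $P^*$ are bounded in $\mathsf S^\sigma$, and
$[b_{\alpha,\beta},P]$ is bounded in $\mathsf S^{\sigma-1}$, uniformly in $\tau$. Using \eqref{eq:comm},
compare each of $\mathfrak q(g,Pf)$ and $\mathfrak q(P^*g,f)$ with
$\sum\ip{Y^\alpha g}{Pb_{\alpha,\beta}Y^\beta f}$. This gives
\begin{align*}
 |\mathfrak q(g,g)-\mathfrak q(P^*g,f)|
 &\lesssim\|g\|_{\kappa,0}\big(\|f\|_{\kappa,\sigma-1}+\|f\|_{\kappa-1,\sigma}\big)
 +\|g\|_{\kappa-1,\epsilon_1}\|f\|_{\kappa,\sigma-\epsilon_1}\\
 &\lesssim\|g\|_{\kappa,0}\|f\|_{\kappa,\sigma-\epsilon_1},
\end{align*}
by Lemma \ref{lem:sub}. Moreover $\mathfrak q(P^*g,f)=\ip g{Ph\chi_2u_{k+1}}$ and
$\|g\|\lesssim\|f\|_{0,\sigma}$. Insert these into \eqref{eq:coercive} with $v=g$, use Lemma
\ref{lem:sub} again, and let $\tau\to0$. Since $(1-\chi_1)\Lambda^\sigma\chi\in\mathsf S^{-\infty}$, we
obtain
\[
 \|\chi u_k\|_{\kappa,\sigma}\lesssim\|\chi_2u_k\|_{\kappa,\sigma-\epsilon_1}
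 +\|\chi_2u_{k+1}\|_{\kappa,\sigma-\epsilon_1}.
\]
Call a function \emph{controlled} if each of its $x'$-derivatives is bounded in $L^2(Q(\frac12))$ by
the right side of \eqref{eq:reg}, for some $N$. Iterating the last inequality shows that
$\partial_{x_n}^iu_k$ is controlled for $i\le\kappa$ and all $k$.

\emph{Normal derivatives.} Let $\alpha_0=(0,\dots,0)$ have length $\kappa$. Test the inequality in
\eqref{eq:coercive} on $e^{i\lambda x_n}v$, with $v$ smooth and supported in $x_n>0$, and let
$\lambda\to\infty$. This shows that $b_{\alpha_0,\alpha_0}^{-1}$ is bounded on $Q(\frac12)$. For
$x_n>0$ the equation in \eqref{eq:coercive} takes the form
\[
 \partial_{x_n}^\kappa w=\sum_{j<\kappa}\partial_{x_n}^jF_j,\qquad
 w=\sum_\beta b_{\alpha_0,\beta}Y^\beta u_k.
\]
Here each $F_j$ is a combination, with coefficients bounded in $C^\infty$, of $u_{k+1}$ and of
$x'$-derivatives of $\partial_{x_n}^iu_k$ with $i\le\kappa$. Integrate $\kappa$ times on
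$I=(0,\frac12)$, and bound the resulting polynomial by its $L^2$ norm. This gives
$\|w\|_{H^{p+1}(I)}\lesssim\|w\|_{L^2(I)}+\sum_j\|F_j\|_{H^p(I)}$ for every $p\ge0$, and likewise for
the $x'$-derivatives. Now $w-b_{\alpha_0,\alpha_0}\partial_{x_n}^\kappa u_k$ involves fewer than
$\kappa$ normal derivatives. So if $\partial_{x_n}^iu_k$ is controlled for $i\le\kappa+p$ and all $k$,
the same holds for $i=\kappa+p+1$. Induction and Sobolev embedding give \eqref{eq:reg}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sec:davies}

We return to norms on $\N$. The semigroup is holomorphic, so by Proposition \ref{prop:reg}, applied
to arbitrary compact sets, $T(t)$ maps $L^2$ continuously into $C^\infty(\Omega\setminus\Sigma)$.
Define operators $L^2\to\C^M$ by $k_t(\xi)g=T(t)g(\xi)$ and $\tilde k_t(\eta)g=T(t)^*g(\eta)$. They
depend smoothly on $\xi$ and $\eta$. For $g$ with compact support in $\Omega\setminus\Sigma$ we have
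$T(\tau)g=\int\tilde k_\tau(\eta)^*g(\eta)\,d\Vol(\eta)$. Therefore
\begin{equation}\label{eq:kernel}
 K_t(\xi,\eta)=k_\tau(\xi)T(t-2\tau)\tilde k_\tau(\eta)^*\qquad(0<\tau\le t/2)
\end{equation}
is a smooth kernel for $T(t)$, and is plainly the only one. Since $K_t(\xi,\cdot)$ represents the
bounded operator $k_t(\xi)$, it lies in $L^2(\Omega)$, and the integral formula holds for all
$g\in L^2(\Omega;\C^M)$.

\begin{definition}
Consider pairs $(\psi,\ell)$, where $0<\ell\le\delta_0$ and $\psi\in C^\infty(\M;\R)$ is supported in
$\K'$. We extend $\psi|_\Omega$ by zero to $\N$. A family of such pairs is \emph{admissible} if it
contains every $(0,\ell)$, is closed under $\psi\mapsto-\psi$, each $e^{\psi}$ preserves $\Dom(\Q)$,
and, uniformly over the family and for $f\in\Dom(\Q)$,
\begin{gather}
 |W^j\psi|\lesssim\ell^{-j}\qquad(1\le j\le\kappa),\label{eq:adm1}\\
 \tau^j\|W^jf\|_{L^2(\Omega\cap\supp\psi)}\lesssim\|f\|+\tau^\kappa\|f\|_\Q
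 \qquad(0<\tau\le\ell,\ j\le\kappa).\label{eq:adm2}
\end{gather}
\end{definition}

Put $\Q_\psi(f,g)=\Q(e^\psi f,e^{-\psi}g)$. For $|\alpha|\le\kappa$ write
$e^{\mp\psi}W^\alpha(e^{\pm\psi}f)=W^\alpha f+\mathcal R^\pm_\alpha f$. In an admissible family,
\eqref{eq:adm2} with $\tau=\theta\ell$ gives
\begin{equation}\label{eq:rem}
 \|\mathcal R_\alpha^\pm f\|\lesssim\sum_{j<\kappa}\ell^{j-\kappa}\|W^jf\|_{L^2(\Omega\cap\supp\psi)}
 \lesssim\theta\|f\|_\Q+(\theta\ell)^{-\kappa}\|f\|\qquad(0<\theta\le1).
\end{equation}
Since $(e^{\pm\psi}-1)f$ has compact support in $\Omega$, the difference $\Q_\psi(f,f)-\Q(f,f)$ may be
computed from $\Q_F$. Each of its terms contains a factor $\mathcal R^\pm_\alpha f$. Choosing $\theta$
small, we get
\begin{equation}\label{eq:form}
 |\Q_\psi(f,f)-\Q(f,f)|\le\tfrac12\|f\|_\Q^2+C\ell^{-2\kappa}\|f\|^2 .
\end{equation}

\begin{proposition}\label{prop:davies}
Let $\omega$ be $\omega_*$ or $\omega_\sigma$ with $\sigma\ge0$, and let $d$ be bounded. Suppose that
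an admissible family has the following properties, for $\xi,\eta\in\K\setminus\Sigma$.
\begin{enumerate}[(i)]
\item If $\ell\le\delta_0\wedge d(\xi,\eta)$, it contains a pair $(\psi,\ell)$ with
$\psi(\xi)-\psi(\eta)=d(\xi,\eta)/\ell$.
\item For all its pairs, all $u\in\Dom(\opL)$, and $\delta=a(\ell\wedge r(\xi))$,
\[
 [e^\psi u]_{\xi,\delta}\lesssim\omega(\xi,\ell)
 \big(\|e^\psi u\|+\ell^\kappa\|e^\psi u\|_\Q+\ell^{2\kappa}\|e^\psi\opL u\|\big),
\]
and the same holds for $\opL^*$.
\end{enumerate}
Then $G(\omega,d)$ holds on $\K$.
\end{proposition}

\begin{proof}
Let $(\psi,\ell)$ be in the family, with $\ell\le s$. By \eqref{eq:form} there is
$\lambda=C_0\ell^{-2\kappa}$ such that $\Q_\psi+\lambda$ is closed and sectorial, with vertex $0$ and a
fixed angle, and its real part dominates $\frac12\|\cdot\|_\Q^2$. Its operator is $A+\lambda$, where
$A=e^\psi\opL e^{-\psi}$. Hence $\|(A+\lambda)^ke^{-t(A+\lambda)}\|\lesssim t^{-k}$ by
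\cite[Chapter IX, Section 1.6]{Kato}, and $\|f\|_\Q^2\lesssim\|f\|\,\|(A+\lambda)f\|$. Since
$t^{-1}\le\ell^{-2\kappa}$, the function $u=\opL^jT(t/2)e^{-\psi}g$ satisfies
\[
 \|e^\psi\opL^ku\|+\ell^\kappa\|e^\psi\opL^ku\|_\Q\lesssim\ell^{-2\kappa(j+k)}e^{\lambda t/2}\|g\|.
\]
By \eqref{eq:adm1} and $\delta\le\ell$, we have
$[f]_{\xi,\delta}\lesssim e^{-\psi(\xi)}[e^\psi f]_{\xi,\delta}$. So Proposition \ref{prop:reg} and (ii)
give
\[
 |W^\alpha u(\xi)|\lesssim\delta^{-|\alpha|}\omega(\xi,\ell)\,\ell^{-2\kappa j}
 e^{\lambda t/2-\psi(\xi)}\|g\|.
\]
Combine this with the same bound for $\opL^*$, $-\psi$, $\eta$, and $j=0$. By \eqref{eq:kernel},
\begin{equation}\label{eq:pre}
 |\partial_t^jW_\xi^\alpha W_\eta^\beta K_t(\xi,\eta)|\lesssim\ell^{-2\kappa j}
 \frac{\omega(\xi,\ell)}{(\ell\wedge r(\xi))^{|\alpha|}}
 \frac{\omega(\eta,\ell)}{(\ell\wedge r(\eta))^{|\beta|}}\,e^{\lambda t-\psi(\xi)+\psi(\eta)}.
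\end{equation}
If $\psi=0$ the factor $e^{\lambda t}$ can be omitted, because $\opL$ has vertex $0$.

Write $d=d(\xi,\eta)$ and let $C_1=\max\{1,2C_0,\delta_0^{-1}\sup d\}$. If $d\le C_1t^{1/2\kappa}$, take
$\psi=0$ and $\ell=s$. Otherwise $s=t^{1/2\kappa}$, and we take
$\ell=(C_1t/d)^{1/(2\kappa-1)}\le s\le d$, with $\psi$ from (i). Then $\lambda t\le d/2\ell$, so the
exponential in \eqref{eq:pre} is at most $e^{-d/2\ell}$. By Theorem \ref{thm:known}(a), replacing
$\ell$ by $s$ in the other factors costs a power of $s/\ell\le d/\ell$, which $e^{-d/4\ell}$ absorbs.
Finally, $d/\ell=(d^{2\kappa}/C_1t)^{1/(2\kappa-1)}$, and $C_1$ does not depend on $j$, $\alpha$, or
$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a cutoff $\chi$ which is supported in $(-\frac12,\frac12)^n$ and equals $1$ on
$(-\frac14,\frac14)^n$. Besides the pairs $(0,\ell)$, take the pairs with
\[
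 \psi=\pm(d/\ell)\,\chi\circ\Psi_{\xi,ad}^{-1},\qquad\xi\in\K\setminus\Sigma,\quad\ell\le d\le r(\xi).
\]
The function $e^\psi-1$ is a cutoff, so $e^\psi$ preserves $\Dom(\Q)$ by Lemma \ref{lem:V}. We have
$|W^j\psi|\lesssim(d/\ell)d^{-j}\le\ell^{-j}$ for $j\ge1$. Lemma \ref{lem:interp}, with $\tau/ad$ in
place of $\tau$, and \eqref{eq:maxsub} give \eqref{eq:adm2}. So the family is admissible.

For (i), we may assume by symmetry that $r(\xi)\ge r(\eta)$. Take $d=d_0(\xi,\eta)$, and note that
$\eta\notin B(\xi,ad)$. Property (ii) holds with $\omega_0$, because Lemma \ref{lem:interp} and
\eqref{eq:maxsub} give
\begin{equation}\label{eq:basic}
 [f]_{\xi,\delta}\lesssim V(\xi,\delta)^{-1/2}\big(\|f\|+\delta^\kappa\|f\|_\Q\big).
\end{equation}
Proposition \ref{prop:davies} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

We return to the setting of Section \ref{sec:intro}, again with $\gamma=0$. Here
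$\|\cdot\|_\Q\approx\|\cdot\|_{H^\kappa_W}$. Assumptions \ref{A1}--\ref{A3} hold with $\Omega=\N$ and
$E=\{(v_j):v_j=0\text{ for }j\in J\}$. So part (a) is Theorem \ref{thm:main} with $\K=\N$.

From now on $J=\{0,\dots,k-1\}$, so that multiplication by smooth functions preserves $\Dom(\Q)$. By
H\"ormander's condition, $\Sigma$ has empty interior in $\partial\N$. Thus for $k=\kappa$ the elements
of $\B$ vanish to order $\kappa$ on all of $\partial\N$, and $\Dom(\Q)$ is the closure of
$C_c^\infty(\Int\N)$.

If $\partial\N$ has type at most two, a partition of unity gives a compactly supported real vector
field
\[
 R=\sum_jc_jW_j+\sum_{i,j}c_{ij}[W_i,W_j]\qquad\text{with }R\varphi=1\text{ near }\partial\N.
\]
Let $F_u=e^{uR}$. For small $u\ge0$, $F_u$ maps $\N$ into $\N$ and has Jacobian $\approx1$. Moreover
\begin{equation}\label{eq:flow}
 r(F_u\xi)\ge u^{1/2},\qquad\rho(\xi,F_u\xi)\lesssim u^{1/2}\qquad(\xi\in\N).
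\end{equation}
The first bound holds because $\varphi(F_u\xi)\ge u$, and the second because $\delta^2R$ is bounded in
the chart $\Phi_{\xi,\delta}$.

Lemmas \ref{lem:poincare} and \ref{lem:hardy} below are of a known kind; compare \cite{J2,MM} and
\cite{DGP}. We prove them in the form that we need.

\subsection{Proof of part (b)}

If $k=\kappa$, extend functions by zero and put $D(\xi,\tau)=B(\xi,\tau)$. Otherwise put
$D(\xi,\tau)=B(\xi,\tau)\cap\N$.

\begin{lemma}\label{lem:poincare}
For $\xi\in\N$ and small $\tau$, the set $D(\xi,\tau)$ contains a ball of radius $c\tau$, and for smooth
$g$,
\[
 \inf_{\lambda\in\C}\|g-\lambda\|_{L^2(D(\xi,\tau))}\lesssim\tau\|Wg\|_{L^2(D(\xi,C\tau))}.
\]
\end{lemma}

\begin{proof}
For $k=\kappa$ this is Theorem \ref{thm:known}(c). So let $k<\kappa$, in which case the type is at most
two. Below, $b,b_1,b_2,b_3$ are small constants. By \eqref{eq:flow}, the chart $\Psi$ attached to
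$(F_{b^2\tau^2}\xi,ab\tau)$ is defined, and its image lies in $B(\xi,\tau)$. A ball of radius $c\tau$
about $\Psi(0,\dots,0,\frac12)$ lies in this image and in $\N$. This proves the first claim.

Next we show that, for $\zeta\in\N$ and $0<\delta\le ar(\zeta)$,
\begin{equation}\label{eq:P0}
 \inf_\lambda\|g-\lambda\|_{L^2(D(\zeta,b_1\delta))}\lesssim\delta\|Wg\|_{L^2(D(\zeta,\delta))}.
\end{equation}
If $\Psi_{\zeta,\delta}$ is an interior chart, this is Theorem \ref{thm:known}(c). In a boundary chart,
$D(\zeta,b_1\delta)$ is a subset of $Q(\frac14)$ of diameter $O(b_1)$. Translate it by $\frac14$ in
$x_n$. By Theorem \ref{thm:known}(d), the translate lies in a ball of radius $O(b_1^{1/m_0}\delta)$
which is contained in $Q(1)$. Apply Theorem \ref{thm:known}(c) on this ball, and integrate
$\partial_{x_n}g=\sum b_jZ_jg$ along the translation. This proves \eqref{eq:P0}.

Let $u_i=\tau^2(1+b_2)^{-i}$ and $\sigma=u_{i+1}^{1/2}$. By \eqref{eq:flow}, $r\ge\sigma$ on the set
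$F_{u_{i+1}}D(\xi,\tau)\subseteq D(\xi,C\tau)$. Cover this set by balls $B(\zeta,ab_1\sigma/2)$ centered
in it, such that the balls $B(\zeta,a\sigma)$ have bounded overlap. If $b_2$ is small,
$F_{u_i-u_{i+1}}$ moves points by less than $ab_1\sigma/2$. So \eqref{eq:P0}, with $\delta=a\sigma$,
gives
\[
 \|g\circ F_{u_i}-g\circ F_{u_{i+1}}\|_{L^2(D(\xi,\tau))}\lesssim u_i^{1/2}\|Wg\|_{L^2(D(\xi,C\tau))}.
\]
Summing over $i\ge0$, we get
$\|g-g\circ F_{\tau^2}\|_{L^2(D(\xi,\tau))}\lesssim\tau\|Wg\|_{L^2(D(\xi,C\tau))}$.

In the chart $\Phi_{\xi,C'\tau}$, with $C'$ large, $F_{\tau^2}$ is the time-one map of a vector field
bounded in $C^1$, and so it is uniformly Lipschitz on the preimage of $B(\xi,\tau)$. By Theorem
\ref{thm:known}(d), it maps $D(\xi,b_3\tau)$ into $D(F_{\tau^2}\xi,ab_1\tau)$, where \eqref{eq:P0}
applies. This proves the inequality with $b_3\tau$ in place of $\tau$, which suffices.
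\end{proof}

In the ball given by Lemma \ref{lem:poincare}, choose a bump function $\vartheta$ with
$\int\vartheta=1$ and $|\vartheta|+\tau|W\vartheta|\lesssim V(\xi,\tau)^{-1}$. The Poincar\'e inequality
remains true with $\lambda=\int\vartheta g$. For $g=W_jf$, integration by parts gives
$|\lambda|\lesssim\tau^{-1}V(\xi,\tau)^{-1/2}\|f\|_{L^2(D(\xi,\tau))}$. Summing over a cover of $\N$ with
bounded overlap, we get $\|Wf\|\lesssim\tau\|W^2f\|+\tau^{-1}\|f\|$. By induction and density,
\begin{equation}\label{eq:GI}
 \tau^j\|W^jf\|\lesssim\|f\|+\tau^\kappa\|f\|_\Q\qquad(f\in\Dom(\Q),\ j\le\kappa,\ \tau\le\delta_0).
\end{equation}
Hence the pairs $(0,\ell)$ and the pairs with $\psi=\pm(d/\ell)\chi\circ\Phi_{\xi,\delta_0d}^{-1}$,
where $\xi\in\N$ and $\ell\le d\le1$, form an admissible family. It has property (i) of Proposition
\ref{prop:davies} for $\rho\wedge1$.

To check (ii), let $f\in\Dom(\Q)$ with $\|f\|+\ell^\kappa\|f\|_\Q=1$, and put
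$I_j(\tau)=V(\xi,\tau)^{-1/2}\|W^jf\|_{L^2(D(\xi,\tau))}$. By \eqref{eq:GI},
\begin{equation}\label{eq:trivial}
 I_j(\tau)\lesssim\ell^{-j}V(\xi,\tau)^{-1/2}\qquad(j\le\kappa).
\end{equation}
Use Lemma \ref{lem:poincare} to compare the means of $W^jf$ over the sets $D(\xi,2^i\tau)$, and use
\eqref{eq:trivial} at radii comparable to $\ell$. For $\tau\le\ell$ and $j<\kappa$ this gives
\[
 I_j(\tau)\lesssim\ell^{-j}V(\xi,\ell)^{-1/2}+\int_\tau^\ell I_{j+1}(\sigma)\,d\sigma .
\]
Starting from \eqref{eq:trivial} with $j=\kappa$, downward induction yields
\[
 I_j(\tau)\lesssim\ell^{-j}V(\xi,\ell)^{-1/2}
 +\ell^{-\kappa}\int_\tau^\ell\sigma^{\kappa-j-1}V(\xi,\sigma)^{-1/2}\,d\sigma\qquad(j<\kappa).
\]
With $\delta=a(\ell\wedge r(\xi))$, it follows that
$[f]_{\xi,\delta}\lesssim\sum_{j\le\kappa}\delta^jI_j(\delta)\lesssim\omega_*(\xi,\ell)$. This is (ii),
and part (b) follows. \qed

\subsection{Proof of part (c)}

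\begin{lemma}\label{lem:hardy}
In the setting of part (c), $\sum_{j\le\kappa}\|r^{j-\kappa}W^jf\|\lesssim\|f\|_\Q$ for all
$f\in\Dom(\Q)$.
\end{lemma}

\begin{proof}
The function $r^2$ is smooth, and on $\N$ we have $|W(r^2)|\lesssim r$ and $R(r^2)\ge1-Cr$. For
$i\ge0$, let $H$ be a primitive of $u^{-i-1}$ evaluated at $u=r^2$. Then $|WH|\lesssim r^{-2i-1}$ and
$r^{-2i-2}\le RH+Cr^{-2i-1}$. Multiply the last inequality by $|g|^2$, where
$g\in C_c^\infty(\Int\N)$, and integrate by parts once in each second-order term of $RH$. We get
\[
 \|r^{-i-1}g\|^2\lesssim\int r^{-2i-1}|g|\,(|Wg|+|g|)\,d\Vol .
\]
Hence $\|r^{-i-1}g\|\lesssim\|r^{-i}Wg\|+\|r^{-i}g\|$. Iteration and density finish the proof.
\end{proof}

We use the admissible family from part (b), and check (ii) for $\omega_{\kappa+\epsilon}$. If
$r(\xi)\ge\ell$, this is \eqref{eq:basic}. So let $r(\xi)<\ell$ and $\delta=ar(\xi)$. For
$0<\epsilon\le\frac12$ define the smooth functions
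\[
 \psi_1=\frac12\log\frac{r^2+\ell^2}{r^2+\delta^2},\qquad w=e^{\epsilon\psi_1},\qquad
 \psi'=\psi+\epsilon\psi_1 .
\]
We have $|W^j\psi_1|\lesssim r^{-j}$, and so
$|e^{\mp\psi'}W^je^{\pm\psi'}|\lesssim\ell^{-j}+\epsilon r^{-j}$, for $1\le j\le\kappa$. By
\eqref{eq:GI} and Lemma \ref{lem:hardy}, the final bound in \eqref{eq:rem} holds for $\psi'$ with the
additional term $\epsilon\|f\|_\Q$. We can therefore fix $\epsilon>0$, independent of $\xi$, $\ell$, and
$\psi$, such that \eqref{eq:form} holds for $\psi'$.

Let $u\in\Dom(\opL)$ and $f=e^\psi u$, normalized so that
$\|f\|+\ell^\kappa\|f\|_\Q+\ell^{2\kappa}\|e^\psi\opL u\|=1$. Since
$1\le w^2\lesssim1+(\ell/r)^\kappa$, Lemma \ref{lem:hardy} gives $\|wf\|\le\|w^2f\|\lesssim1$. Also
\[
 \Q_{\psi'}(wf,wf)=\Q(e^{2\psi'}u,u)=\ip{w^2f}{e^\psi\opL u}=O(\ell^{-2\kappa}).
\]
So \eqref{eq:form} gives $\|wf\|_\Q\lesssim\ell^{-\kappa}$. On $B(\xi,\delta)\cap\N$ we have
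$r\approx\delta$, and hence $|(\delta W)^jw^{-1}|\lesssim(\delta/\ell)^\epsilon$ for $0\le j\le\kappa$.
Using Lemma \ref{lem:hardy} once more,
\[
 [f]_{\xi,\delta}\lesssim\Big(\frac\delta\ell\Big)^\epsilon V(\xi,\delta)^{-1/2}\,\delta^\kappa
 \sum_{j\le\kappa}\|r^{j-\kappa}W^j(wf)\|
 \lesssim\Big(\frac\delta\ell\Big)^{\kappa+\epsilon}V(\xi,\delta)^{-1/2}.
\]
This is (ii) for $\opL$, and the same proof applies to $\opL^*$. Part (c) follows. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Give $\mathbb H^m$ the coordinates $(z,y)\in\C^m\times\R$, Lebesgue measure, and the dilations
$(z,y)\mapsto(\tau z,\tau^2y)$. Let $W$ consist of the real and imaginary parts of
$\mathcal Z_j=\partial_{z_j}+i\bar z_j\partial_y$. For $b\in\C$ put
\[
 P_b=-\frac12\sum_j\mathcal Z_j\bar{\mathcal Z}_j-ib\,\partial_y .
\]
These are the operators of Folland and Stein \cite{FS}. They commute with one another, and $P_b$ is
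formally symmetric for real $b$. We have $P_m=-\frac12\sum\bar{\mathcal Z}_j\mathcal Z_j$ and
$P_{m/2}=-\frac12\sum W_j^2$. Up to a constant factor, $P_1$ is the action of the Kohn Laplacian on each
coefficient of a $(0,1)$-form.

Set $w=y+i|z|^2$ and $x=1-\bar w/w=2i|z|^2/w$. On functions of $w$ and $\bar w$,
\[
 P_b=i\big((w-\bar w)\partial_w\partial_{\bar w}+(m-b)\partial_{\bar w}-b\,\partial_w\big).
\]
Since $\partial_wx=(1-x)/w$ and $\partial_{\bar w}x=-1/w$, it follows that
\begin{equation}\label{eq:hyper}
 P_b\big(w^\mu F(x)\big)=-iw^{\mu-1}\big(x(1-x)F''+(m-(b-\mu+1)x)F'+b\mu F\big).
\end{equation}
This vanishes when $F$ is the hypergeometric function ${}_2F_1(b,-\mu;m;x)$.

\subsection{Proof of part (a)}

Let $\Gamma=\{y\ge2|z|^2\}$. On $\Gamma\setminus\{0\}$ we have $|x|\le2/\sqrt5<1$, so the hypergeometric
series converges there. On $\partial\Gamma\setminus\{0\}$, $x$ takes the constant value $x_0$, where
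$1/x_0=\frac12-i$. Let $b_j=-j$ for $0\le j\le\kappa-2$ and $b_{\kappa-1}=-\kappa$, and define
\[
 A_\zeta=P_{b_0}\cdots P_{b_{\kappa-1}}+\zeta P_{m/2}^\kappa\qquad(\zeta\in\C).
\]

\begin{lemma}\label{lem:U}
There are $\zeta\in\C\setminus\R$ and a nonzero $U\in C^\infty(\Gamma\setminus\{0\})$ with
$A_\zeta U=0$, such that $U$ vanishes to order $\kappa$ on $\partial\Gamma\setminus\{0\}$ and is
homogeneous of a degree $2\mu$ with
\[
 \kappa-\nu/2-\epsilon<2\Real\mu\le\kappa-\nu/2 .
\]
\end{lemma}

\begin{proof}
The $b_j$ are distinct. So for small $\zeta$ we can factor
$A_\zeta=(1+\zeta)\prod_jP_{b_j(\zeta)}$, where $b_j(\zeta)$ is holomorphic and $b_j(0)=b_j$. Let
\[
 F_j(x)={}_2F_1(b_j(\zeta),-\mu;m;x),\qquad
 \mathcal W(\mu,\zeta)=\det\big(F_j^{(k)}(x_0)\big)_{0\le j,k<\kappa}.
\]
By \eqref{eq:hyper}, $A_\zeta$ annihilates each $w^\mu F_j(x)$.

Let $\zeta=0$ and $\mu\notin\R$. Then the $F_j$ are polynomials of exact degrees
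$0,1,\dots,\kappa-2$ and $\kappa$, and the matrix is triangular. By the differentiation formula for
${}_2F_1$, $\mathcal W(\mu,0)$ is a nonvanishing holomorphic multiple of
\[
 {}_2F_1(-1,\kappa-1-\mu;m+\kappa-1;x_0)=1-\frac{(\kappa-1-\mu)x_0}{m+\kappa-1}.
\]
So it has a simple zero at the nonreal point $\mu_0=\kappa-1-(m+\kappa-1)(\frac12-i)$, and
$2\Real\mu_0=\kappa-\nu/2$.

The implicit function theorem gives a holomorphic $\mu(\zeta)$ with $\mu(0)=\mu_0$ and
$\mathcal W(\mu(\zeta),\zeta)=0$. This function is either constant or open. In both cases there are
arbitrarily small nonreal $\zeta$ with $\Real\mu(\zeta)\le\Real\mu_0$. For such $\zeta$ and
$\mu=\mu(\zeta)$, the $F_j$ are still linearly independent, and a nontrivial combination $F$ of them
vanishes to order $\kappa$ at $x_0$. Take $U=w^\mu F(x)$. It is nonzero because $F$ is holomorphic and
$x$ ranges over an arc.
\end{proof}

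Let $\N$ be a smooth compact domain which agrees with $\Gamma$ near $0$. Near $0$ we have
$r^2\approx y\approx|w|$. Let $\opL_0$ be the formal adjoint of $(i\Imag\zeta)^{-1}A_\zeta$, that is,
\[
 \opL_0=P_{m/2}^\kappa+i(\Imag\zeta)^{-1}A_{\Real\zeta}.
\]
It can be written as $\sum_{|\alpha|=|\beta|=\kappa}(W^\alpha)^*a_{\alpha,\beta}W^\beta$ with constant
$a_{\alpha,\beta}$. Since $A_{\Real\zeta}$ is symmetric,
$\Real\ip f{\opL_0f}=\ip f{P_{m/2}^\kappa f}$ for test functions $f$. Folland \cite{F} proved that
$\|f\|_{H^\kappa_W}^2\lesssim\ip f{P_{m/2}^\kappa f}+\|f\|^2$ for such $f$. So Assumption
\ref{ass:intro} holds for the Dirichlet problem. Let $\opL$ be its operator.

Let $\chi$ be smooth, equal to $1$ near $0$, and of small support. Put $g=\opL_0^*(\chi U)$, computed
away from $0$. This function is smooth and vanishes near $0$. By Lemma \ref{lem:U},
$\chi U\in L^2$ but $r^{-\kappa}\chi U\notin L^2$. By Lemma \ref{lem:hardy}, $\chi U\notin\Dom(\Q)$, and
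so $\chi U\notin\Dom(\opL^*)$. Therefore
\[
 \Theta(v):=\ip{\chi U}{\opL v}-\ip gv
\]
is a \emph{nonzero} continuous linear functional on $\Dom(\opL)$.

We claim that $\Theta(v)=0$ if $v=O(r^{\kappa+\epsilon-\nu/2})$ near $0$. Let
$\chi_\tau(z,y)=\chi(z/\tau,y/\tau^2)$. The function $(\chi-\chi_\tau)U$ lies in $\B$, and hence in
$\Dom(\opL^*)$. Away from $0$, the function $\opL_0^*(\chi_\tau U)$ is supported where
$r\approx\tau$, and is $O(\tau^{2\Real\mu-2\kappa})$. So
\[
 \ip{(\chi-\chi_\tau)U}{\opL v}-\ip gv=-\ip{\opL_0^*(\chi_\tau U)}v
 =O\big(\tau^{2\Real\mu-\kappa+\nu/2+\epsilon}\big).
\]
The exponent is positive, and letting $\tau\to0$ proves the claim.

Fix $t>0$. By \eqref{eq:kernel}, $\eta\mapsto K_t(\cdot,\eta)$ is continuous from $\Int\N$ into
$\Dom(\opL)$. Suppose that $\Theta$ vanished on all these functions. Integration in $\eta$ and density
would give $\Theta(T(t)f)=0$ for all $f\in L^2$. Then $\Theta(T(\tau)f)=0$ for $\tau\ge t$, and so for
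all $\tau>0$ by analyticity. Letting $\tau\to0$ with $f\in\Dom(\opL)$ would give $\Theta=0$, which is
false. Hence there is an interior point $\eta$ such that $v=K_t(\cdot,\eta)$ is not
$O(r^{\kappa+\epsilon-\nu/2})$ near $0$.

Lines on which $y$ is constant and which meet $\{z=0\}$ are horizontal. Along such a line, a point
near $0$ reaches $\partial\N$ within length $O(r)$, and $r$ stays comparable to $y^{1/2}$. For
$j<\kappa$, $W^jv$ vanishes on $\partial\N\setminus\Sigma$. So for $l\le\kappa$, a bound
$W^lv=O(r^{\kappa+\epsilon-l-\nu/2})$ would integrate to the bound just excluded. This proves the first
assertion.

In particular $W^{l_0}v$ is unbounded near $0$, where $l_0=\max\{0,\kappa-\nu/2+1\}\le\kappa$. By
Chow's theorem there is a horizontal path in $\Int\Gamma$ from $(0,1)$ to $(0,4)$. Its dilates,
together with the lines above, join each point near $0$ to a fixed compact subset of
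$\N\setminus\Sigma$ by a path of bounded length. So if $W^{l+1}v$ is bounded near $0$, then so is
$W^lv$. Hence $W^lv$ is unbounded for all $l\ge l_0$. \qed

\subsection{Proof of part (b)}

Let $m=4$. The operator $P_1=\frac34P_0+\frac14P_4$ is symmetric, and its Dirichlet problem satisfies
Assumption \ref{ass:intro}. With $p=\mu+3$, the binomial series gives
\[
 H(x):=(1-x)^p-1+px-\tfrac12p(p-1)x^2=-\tfrac16p(p-1)(p-2)\,x^3\,{}_2F_1(1,-\mu;4;x).
\]
Continue $H$ along the arc $x=1-e^{-2i\arg w}$, using $(1-x)^p=e^{-2ip\arg w}$. By \eqref{eq:hyper},
$u=w^\mu x^{-3}H(x)$ is a smooth solution of $P_1u=0$, away from $0$, on
\[
 \Gamma_\theta=\{0\le\arg w\le\pi-\theta\}=\{y\ge-|z|^2\cot\theta\}.
\]
On $\partial\Gamma_\theta$ we have $x=-2i\theta+O(\theta^2)$, and $(1-x)^p$ is $e^{-2\pi i\mu}$ times
its principal value. Put $\mu=\theta^3\mu'$. As $\theta\to0$, the boundary value of $\theta^{-3}H$
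tends to $-2\pi i\mu'-8i$, locally uniformly in $\mu'$. By Hurwitz's theorem, for small $\theta$ it
vanishes at some $\mu'$ near $-4/\pi$. Fix such $\theta$ and $\mu$. Then $u$ vanishes on
$\partial\Gamma_\theta\setminus\{0\}$ and is unbounded along the positive $y$-axis. Since $\mu$ is
small, $u$ and $Wu$ are square integrable near $0$.

Let $\N$ agree with $\Gamma_\theta$ near $0$, and let $v=\chi u$. Then $v\in\Dom(\Q)$, since it is the
limit of $(\chi-\chi_\tau)u$. The function $g=P_1v$ is bounded and vanishes near $0$. So
$v\in\Dom(\opL)$, and
\[
 v=T(1)v+\int_0^1T(\tau)g\,d\tau .
\]
If \eqref{eq:noloss} held, then $K_1$ would be bounded, and so would $K_\tau(\xi,\eta)$ for $\tau\le1$,
$\xi$ near $0$, and $\eta\in\supp g$. Then $v$ would be bounded near $0$, a contradiction. \qed

\subsection{Proof of part (c)}

Now let $(x,y)$ be coordinates on $\R^2$, and let $W=(\partial_x,x^k\partial_y)$ with $k\ge2$. These
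vector fields have step $k+1$. Let $\N$ agree with $\{y\ge x^2\}$ near $0$, and take the free problem
for $\Q(f,f)=\sum_{|\alpha|\le\kappa}\|W^\alpha f\|^2$. By the spectral theorem and Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \ip f{T(t)f}\ge e^{-t\Q(f,f)}\qquad(\|f\|=1).
\end{equation}
Fix a real $\vartheta\in C_c^\infty((0,1))$ with $\vartheta\ne0$. The functions $f_h$ below are defined
near $0$, extended by zero, and normalized in $L^2$ by a constant $c_h$. On their supports
$r\approx h$ and $|x|\lesssim h$.

Let $\kappa=1$ and $f_h=c_h\vartheta((y-h^2)/h^k)$. Then $\Q(f_h,f_h)\lesssim1$ and
$\|f_h\|_{L^1}^2\approx h^{k+1}$. By \eqref{eq:jensen}, $|K_1(\xi,\eta)|\gtrsim h^{-k-1}$ for some
$\xi,\eta\in\supp f_h$. On this support, $V(\cdot,\tau)\approx\tau^{k+2}$ for $\tau\gtrsim h$. So the
weight $V(\xi,s\wedge r(\xi))^{-p}$ requires $k+1\le2p(k+2)$, which is false for $p<\frac12$ and large
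$k$. For $k=2$ and $t=1$ we have $\omega_*\approx h^{-1}$, while $|K_1(\xi,\eta)|\gtrsim h^{-3}$. So
$G(\omega_*,0)$ fails.

Finally let $k=\kappa=2$. Replace $\N$ by $\N\times(\R/2\pi\mathbb Z)$, and add the vector field
$\partial_z$ in the new variable $z$. Let $t=h^2$ and $f_h(x,y)=c_h\,x\,\vartheta((y-h^2)/h^2)$, and put
\[
 g_h(z)=\iint f_h(p)\,K_t\big((p,z),(p',0)\big)\,f_h(p')\,dp\,dp'.
\]
By translation invariance in $z$, the Fourier coefficient $\int g_he^{-ijz}\,dz$ equals
$\ip{F_j}{T(t)F_j}\in[0,1]$, where $F_j=(2\pi)^{-1/2}f_he^{ijz}$. Direct differentiation gives
$\Q(F_0,F_0)\lesssim h^{-2}$, so $\int g_h\gtrsim1$ by \eqref{eq:jensen}.

On the other hand, $f_h$ is the $x$-derivative of $\frac12c_h(x^2-y)\vartheta((y-h^2)/h^2)$, which
vanishes on the boundary and has norm $O(h)$. Thus
$|\ip{F_j}v|\lesssim h|j|^{-1}\|\partial_x\partial_zv\|$ for $j\neq0$ and $v\in\Dom(\Q)$. Hence
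\[
 \ip{F_j}{T(t)F_j}\le t^{-1}\ip{F_j}{\opL^{-1}F_j}
 =t^{-1}\sup_{v\ne0}\frac{|\ip{F_j}v|^2}{\Q(v,v)}\lesssim j^{-2}.
\]
So the functions $g_h$ are uniformly bounded. If $G((s\wedge r(\xi))^{-N},\rho\wedge1)$ held, then for
$0<|z|\le\pi$ we would have
\[
 |g_h(z)|\lesssim h^{-2N}\exp\big(-c(|z|^4/h^2)^{1/3}\big)\to0\qquad(h\to0).
\]
By dominated convergence, this contradicts $\int g_h\gtrsim1$. \qed

\begin{center}
MSC 2020: 35K08 (Primary), 35H20, 35R03, 53C17 (Secondary)

Keywords: heat kernel; characteristic points; maximal subellipticity; Heisenberg group
\end{center}
\end{document}
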